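\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}

\title{On the Submodularity of the Finite Free Convolution: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Leake and Ryder showed that the largest root of a real-rooted polynomial is submodular with respect to the finite free additive convolution, extending a root bound of Marcus, Spielman, and Srivastava. We give a short proof of their theorem, including its version for polynomials of unequal degrees. An extreme point argument reduces two of the three polynomials to the form $(x-a)^k$. What is left is a classical inequality for the largest roots of successive derivatives, and the same argument proves that too. No interlacing, majorization, hyperbolic polynomials, or induction on the degree is needed.
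\end{abstract}

\section*{Introduction}

In 1922 Walsh \cite{walsh} proved that a certain convolution of polynomials preserves real-rootedness, and that the largest root is subadditive under it. Marcus, Spielman, and Srivastava \cite{mss} (MSS from now on) recognized this operation as a finite analogue of the free additive convolution. They sharpened Walsh's bound to an inequality for the $R$-transform, and bounds of this kind drive their construction of Ramanujan graphs by interlacing families. Leake and Ryder \cite{lr} then found that the MSS inequality is one case of a submodularity relation among three arbitrary real-rooted polynomials.

The proofs in \cite{mss} and \cite{lr} both proceed by \emph{pinching}. One takes a worst counterexample, merges two of its roots at a carefully chosen point, and controls the remainder by induction on the degree. With three polynomials the merging point is only defined implicitly, and most of the work goes into locating it and following the roots of the remainder. The proof in \cite{lr} is the only earlier proof of submodularity that we know of.

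In this paper we avoid following any roots. For a real-rooted polynomial, having only negative roots is a condition on the signs of the coefficients, and so it can be handled by convexity. We place the given polynomial in a compact set cut out by this condition and two linear equations. A quadratic factor has three coefficients, so a polynomial with two distinct roots can always be moved in two opposite directions inside the set. Only multiples of $(x-a)^k$ can then be extreme points, and convolving with $(x-a)^k$ amounts to differentiating and shifting.

\section{The Additive Convolution}

Let $\R^n[x]$ be the space of real polynomials of degree at most $n$, and let $D := \frac{d}{dx}$. A polynomial is \emph{real-rooted} if it is nonzero and has no non-real roots; nonzero constants are included. We write $\lambda_1(p)$ for the largest root of a nonconstant real-rooted $p$. The additive convolution of $p,q \in \R^n[x]$ is:
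\[
    (p \boxplus^n q)(x) := \frac{1}{n!} \sum_{k=0}^n D^k p(x) \, D^{n-k} q(0)
\]
We record the standard properties that we use. All are formal except the last, which is Walsh's theorem.

\begin{proposition} \label{prop:basic}
    Let $p,q \in \R^n[x]$ and $a \in \R$.
    \begin{enumerate}
        \item (Algebra) The operation $\boxplus^n$ is bilinear, symmetric, and associative.
        \item (Shifts) $p(x+a) \boxplus^n q = (p \boxplus^n q)(x+a)$.
        \item (Leading term) If $q$ is monic of degree $n$, then $p \boxplus^n q$ has the same leading term as $p$.
        \item (Powers) $(x-a)^{n-i} \boxplus^n q = \frac{(n-i)!}{n!} (D^i q)(x-a)$ for $0 \leq i \leq n$.
        \item (Degree reduction) If $\deg(q) \leq m \leq n$, then $p \boxplus^n q = \frac{m!}{n!} (D^{n-m}p) \boxplus^m q$.
        \item (Real-rootedness) If $p,q$ are real-rooted and $d := \deg(p) + \deg(q) - n \geq 0$, then $p \boxplus^n q$ is real-rooted of degree $d$.
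    \end{enumerate}
\end{proposition}
\begin{proof}
    Write $p = P(D)x^n$ and $q = Q(D)x^n$ for polynomials $P,Q$. The definition becomes
    \[
        p \boxplus^n q = Q(D)p = P(D)Q(D)x^n = P(D)q,
    \]
    which gives (1)--(4). Both sides of (5) equal $P(D)q$. When $p$ and $q$ have degree exactly $n$, (6) is the theorem of Walsh \cite{walsh} (see also \cite[Theorem 1.3]{mss}). The other degrees reduce to this case by Rolle's theorem and an application of (5) in each argument.
\end{proof}

\subsection{Submodularity and the Main Result}

We state the result in the most general form given by Leake and Ryder \cite[Corollary 4.9]{lr}. Their main theorem is the case in which all three degrees equal $n$.

\begin{theorem}[\cite{lr}] \label{thm:main}
    If $p,q,r \in \R^n[x]$ are real-rooted and $\deg(p) + \deg(q) + \deg(r) > 2n$, then:
    \[
        \lambda_1(p \boxplus^n q \boxplus^n r) + \lambda_1(r) \leq \lambda_1(p \boxplus^n r) + \lambda_1(q \boxplus^n r)
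    \]
\end{theorem}

The degree condition only ensures that the four polynomials in the inequality are nonconstant. For $\alpha > 0$, convolution with $r = x^n - n\alpha x^{n-1}$ is the operator $U_\alpha := 1 - \alpha D$, and this choice of $r$ recovers the MSS bound \cite[Theorem 1.12]{mss}:
\[
    \lambda_1(U_\alpha(p \boxplus^n q)) + n\alpha \leq \lambda_1(U_\alpha p) + \lambda_1(U_\alpha q)
\]

\subsection{Pinching and Extreme Points}

The idea of splitting a polynomial into simpler summands which obey the same root bound is due to MSS \cite{mss}. Leake and Ryder \cite[\S 4]{lr} adapt it to the bound on $\lambda_1(p \boxplus^n r)$. They construct a single pinch by means of interlacing, a continuity argument, and an analysis of a root escaping to infinity, and then use it inside an induction. Both the pinch and the base case rely on the fact that $\boxplus^n$ preserves majorization of roots, which they derive from the theory of hyperbolic polynomials.

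Lemma \ref{lem:powers} below replaces all of this by splitting a polynomial completely in one step. The principle behind it, that extreme points of linear slices of the real-rooted polynomials have few distinct roots, is not new. It underlies Hoeffding's work on sums of Bernoulli variables \cite{hoeffding} and Riener's proof of the degree principle \cite{riener}, and it is studied for general slices by Riener and Schabert \cite{rs}. What we add is a slice which is compact and which retains the bound on the largest root.

Lemma \ref{lem:schur} is the special case of Theorem \ref{thm:main} in which $p$ and $q$ are powers of $x$. To our knowledge it goes back to Schur \cite{schur}, and a close relative, $\lambda_1(U_\alpha Dp) \leq \lambda_1(U_\alpha p) - \alpha$, is a step in \cite{mss}. We include a proof. The lemma has no counterpart in \cite{lr}, where the inductive step asserts without argument that a counterexample $p$ has two distinct roots. That is clear when $\deg(p) = n$, but it needs proof when $1 < \deg(p) < n$. The argument below covers this case as well.

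\section{Proof of the Main Result}

Besides Proposition \ref{prop:basic} and Rolle's theorem, we use two textbook facts. By Hurwitz's theorem, a nonzero limit of real-rooted polynomials in $\R^n[x]$ is real-rooted. By Minkowski's theorem (see \cite[\S\S 17--18]{rockafellar}), every point of a compact set $K \subset \R^N$ is a convex combination of finitely many points of $K$, none of which is the midpoint of two distinct points of $K$.

\begin{definition}
    A polynomial of degree $d \geq 0$ is \emph{positive} if its coefficients of $1, x, \ldots, x^d$ are all strictly positive. A \emph{pure power} is a polynomial $(x-a)^k$ with $a \in \R$ and $k \geq 0$. A \emph{positive combination} is a finite linear combination with strictly positive weights.
\end{definition}

Note that a real-rooted polynomial with positive leading coefficient is positive exactly when all its roots are negative.

\begin{lemma} \label{lem:powers}
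    Let $T$ be a linear operator on $\R^n[x]$ which preserves the degree, the sign of the leading coefficient, and real-rootedness. If $p \in \R^n[x]$ is real-rooted and $Tp$ is positive, then $p$ is a positive combination of pure powers $u \in \R^n[x]$ such that each $Tu$ is positive.
\end{lemma}
\begin{proof}
    Let $K$ be the set of real-rooted $f \in \R^n[x]$ such that $Tf$ has nonnegative coefficients and:
    \[
        (Tf)(0) = (Tp)(0), \qquad (Tf)(1) = (Tp)(1)
    \]
    Then $p \in K$. The set $K$ is bounded, since the coefficients of $Tf$ lie in $[0,(Tp)(1)]$ and $T$ is invertible. It is closed by Hurwitz's theorem, since the equations exclude $f = 0$. Also, $Tf$ is positive for every $f \in K$, because it is real-rooted and has no root in $[0,\infty)$.

    Suppose $f \in K$ has two distinct roots, and write $f = gh$ where $h$ is a quadratic with these roots. The polynomials of degree at most 2 form a three-dimensional space, so there is a nonzero $e$ among them such that $T(ge)$ vanishes at both $0$ and $1$. For small $\epsilon > 0$, the quadratics $h \pm \epsilon e$ still have two distinct real roots. The polynomials $Tf \pm \epsilon T(ge)$ are still positive, because $\deg(T(ge)) \leq \deg(Tf)$. So $f$ is the midpoint of the two distinct points $g \cdot (h \pm \epsilon e)$ of $K$.

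    By Minkowski's theorem, $p$ is therefore a convex combination of elements $f \in K$ of the form $c(x-a)^k$. In each of them $c > 0$, since $Tf$ is positive.
\end{proof}

We apply this lemma first to differentiation.

\begin{lemma} \label{lem:schur}
    Let $r$ be real-rooted of degree $n$, and set $z_i := \lambda_1(D^i r)$ for $0 \leq i < n$. For $i,j \geq 0$ with $i + j < n$ we have:
    \[
        z_{i+j} + z_0 \leq z_i + z_j
    \]
\end{lemma}
\begin{proof}
    It is enough to show that $z_0 + z_2 \leq 2z_1$ whenever $n \geq 3$. Applied to the derivatives of $r$, this says that the increments $z_{l+1} - z_l$ are non-increasing in $l$, and hence $z_{i+j} - z_i \leq z_j - z_0$.

    Suppose that $z_0 + z_2 > 2z_1$. Take $r$ monic, and shift it so that $z_0 = t$ and $z_2 = -t$ for some $t$. Then $z_1 < 0$, and $t \geq 0$ by Rolle's theorem. Apply Lemma \ref{lem:powers} to the operator $Tf := D((x-t)f)$ on $\R^{n-1}[x]$ and the polynomial $r/(x-t)$, whose image $r'$ is positive. It shows that $r$ is a positive combination of polynomials $w = (x-t)(x-a)^k$ with $w'$ positive.

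    The terms with $k = 0$ have $w'' = 0$, and there is at least one term with $k \geq 1$. For such a term, put $\delta := \frac{t-a}{k+1}$. For $x \neq a$ we have:
    \[
        w' = (k+1)(x-a)^{k-1}(x-t+\delta), \qquad w'' = k(k+1)(x-a)^{k-2}(x-t+2\delta)
    \]
    The root $t - \delta$ of $w'$ is negative, so $\delta > t \geq 0$. At $x = -t$ the factors $x - a = (k+1)\delta - 2t$ and $x - t + 2\delta = 2\delta - 2t$ are then both greater than zero, and so $w''(-t) > 0$. Summing gives $r''(-t) > 0$, which contradicts $z_2 = -t$.
\end{proof}

Applying Lemma \ref{lem:powers} to the convolution now gives the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
    We may assume that $\deg(r) = n$. Indeed, if $\deg(r) = m < n$, then replacing $(n,p,q)$ by $(m, D^{n-m}p, D^{n-m}q)$ preserves the hypotheses, and by Proposition \ref{prop:basic}(5) it changes none of the four roots. We may also take $p,q,r$ monic. Shifting any one of them changes both sides of the inequality equally, so we assume that $\lambda_1(r) = 0$.

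    If the inequality fails, then $\lambda_1(p \boxplus^n q \boxplus^n r) = \alpha + \beta$ for some $\alpha > \lambda_1(p \boxplus^n r)$ and $\beta > \lambda_1(q \boxplus^n r)$. Replace $p$ by $p(x+\alpha)$ and $q$ by $q(x+\beta)$. Now $p \boxplus^n r$ and $q \boxplus^n r$ are positive, while:
    \begin{equation} \label{eq:zero}
        (p \boxplus^n q \boxplus^n r)(0) = 0
    \end{equation}

    By Proposition \ref{prop:basic}(3) and (6), Lemma \ref{lem:powers} applies to $Tf := f \boxplus^n r$. It writes $p$ as a positive combination of pure powers $(x-a)^{n-i}$, and $q$ as a positive combination of pure powers $(x-b)^{n-j}$. By Proposition \ref{prop:basic}(4), the corresponding polynomials $(D^i r)(x-a)$ and $(D^j r)(x-b)$ are positive, and $p \boxplus^n q \boxplus^n r$ is a positive combination of the polynomials:
    \[
        (D^{i+j} r)(x-a-b)
    \]
    The terms with $i + j \geq n$ are nonnegative constants. Since $p \boxplus^n q \boxplus^n r$ is nonconstant, there is at least one term with $i + j < n$. For every such term, the roots $a + z_i$ of $(D^i r)(x-a)$ and $b + z_j$ of $(D^j r)(x-b)$ are negative. As $z_0 = 0$, Lemma \ref{lem:schur} gives:
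    \[
        -a-b > z_i + z_j \geq z_{i+j}
    \]
    Hence $(D^{i+j} r)(-a-b) > 0$. Summing gives $(p \boxplus^n q \boxplus^n r)(0) > 0$, which contradicts \eqref{eq:zero}.
\end{proof}

\section*{Conclusion}

Submodularity of the largest root comes down to the concavity of the sequence $\lambda_1(D^i r)$, carried over to arbitrary $p$ and $q$ by bilinearity. Leake and Ryder observed that the corresponding inequality fails for eigenvalues of Hermitian matrices, and so they did not expect a proof from hyperbolicity alone. The argument above agrees with this: the convexity it uses is in the coefficients of a polynomial, and not in its roots.

The conjectures of \cite{lr} on interior roots and on several variables are not addressed here. Our proof depends on reading a bound on the largest root from the signs of the coefficients, and on splitting off a quadratic factor. The first step has no evident analogue for interior roots, and the second has none for multivariate polynomials.

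\end{document}
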